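\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs,geometry}
\usepackage[round]{natbib}

\newcommand{\calG}{\mathcal{G}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ND}{\mathsf{ND}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{A Short Analysis of the Permutation Mechanism\\ for Single-Nomination Impartial Selection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Each member of a group nominates one other member, and a winner is to be chosen so that nobody can influence their own chance of winning. Cembrano, Fischer, and Klimm (EC, 2023) determined the exact guarantee of the permutation mechanism for this problem as a function of the maximum number $\Delta$ of nominations received by a member, and deduced that the mechanism is $2/3$-optimal. We prove their theorem, for every $\Delta$, by a short counting argument. The permutations split into chains of size $\Delta+1$. If the worst winner in a chain has $x$ nominations, then at most $x+1$ permutations in the chain fail to produce an optimal winner, so the chain loses at most $(x+1)(\Delta-x)$ nominations in total. No correlation inequality or conditional probability is needed. As an application, we combine the argument with a variant of plurality with runner-up to obtain an impartial mechanism that is $23/34$-optimal, where the previous guarantee was $2105/3147$.
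\end{abstract}

\section{Introduction}

When a department elects its chair, or an academy gives a prize to one of its fellows, the voters are also the candidates. A voter who hopes to win then has a reason to withhold support from a strong rival. \emph{Impartial} mechanisms remove this reason by making each voter's probability of winning independent of that voter's own nomination \citep{HM,AFPT}.

Nominations form a directed graph, and a mechanism is judged by the worst-case ratio between the expected indegree of the winner and the maximum indegree. We consider the single-nomination model, in which all outdegrees equal one. Here no deterministic impartial mechanism achieves a constant ratio \citep{HM}. The randomized permutation mechanism of \citet{FK} does, and the main result of \citet{CFK} gives its exact ratio for each value $\Delta$ of the maximum indegree. The smallest of these ratios is $2/3$.

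\subsection{Our Contribution}

We give a short and self-contained proof of this result at full strength (Theorem~\ref{thm:main}). The original proof establishes a negative correlation inequality, expands the expected indegree of the winner over a doubly indexed family of events, and rearranges the resulting sums of conditional probabilities until the inequality applies. We instead partition the permutations into chains of size $\Delta+1$ and look at a single permutation in each chain, the one with the worst outcome. The bound then holds for each chain separately, and the only optimization is that of a product of two integers with a given sum.

The rest of the paper is not needed for this proof. It contains a short proof that the bound is tight, and an application: the chains show when the permutation mechanism exceeds its guarantee for $\Delta=3$, and we use this to obtain an impartial mechanism with ratio $23/34\approx0.6765$ (Theorem~\ref{thm:mix}). The best earlier ratio we know of is $2105/3147\approx0.6689$, and no ratio above $76/105\approx0.7238$ is possible \citep{CFK}.

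\subsection{Related Work}

\citet{FK} showed that the permutation mechanism is $1/2$-optimal for arbitrary outdegrees and $67/108$-optimal for single nominations. \citet{BNV} observed that it selects a vertex with the most nominations from earlier vertices, and proved that its guarantee tends to $3/4$ as $\Delta\to\infty$. A variant that uses a predicted winner is studied by \citet{CFK25}. We know of no earlier proof of Theorem~\ref{thm:main} other than the original one.

Our proof borrows two ideas. The first is to exchange a vertex of maximum indegree with one of its in-neighbors. This exchange and its effect on the other vertices underlie the correlation inequality of \citet[Lemma~3.4]{CFK}. The second is a threshold above which the best vertex wins and below which the winner is still reasonably good. Such a threshold, and the quadratic it leads to, appear in the asymptotic analysis of \citet{BNV}. What we add is the partition into chains and the choice of the threshold as the worst outcome in a chain, which together make that reasoning exact.

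The mechanism in Section~\ref{sec:mix} is also assembled from known ideas. Plurality with runner-up is due to \citet{TO}. Default winners, including a default named by another voter, are due to \citet{HM}. The plan of adding a default and a bonus for a clear lead to plurality with runner-up, mixing the result with the permutation mechanism, and using random dictatorship for small groups is that of \citet{CFK}.

\section{Preliminaries}

For $n\geq2$, let $\calG_n$ consist of the loopless directed graphs on $V=\{1,\dots,n\}$ in which every vertex has exactly one outgoing edge, and let $\calG=\bigcup_n\calG_n$. Given $G\in\calG$, we write $N^-(v)$ for the set of in-neighbors of $v$, $\delta^-(v)$ for its size, and $\Delta$ for the maximum indegree. We fix a vertex $v^*$ of indegree $\Delta$ and put $S=\{v^*\}\cup N^-(v^*)$. Deleting the outgoing edge of $v$ from a graph $G$ gives the graph $G_{-v}$.

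A \emph{mechanism} assigns to each graph in $\calG$ a probability distribution on its vertices. It is \emph{impartial} if the probability of each vertex $v$ depends only on $G_{-v}$. It is \emph{$\alpha$-optimal} on a class of graphs if, on each of them, the selected vertex has expected indegree at least $\alpha\Delta$.

A permutation $\pi$ arranges $V$ from left to right. An edge is \emph{forward} if its tail is to the left of its head. The \emph{left indegree} $\ell(v,\pi)$ is the number of forward edges entering $v$.

\section{A Counting Argument for the Permutation Mechanism}
\label{sec:perm}

The \emph{permutation mechanism} draws a uniformly random permutation $\pi$ and makes its first vertex the \emph{candidate}. It then scans the other vertices from left to right. A vertex $v$ replaces the current candidate $c$ if at least $\ell(c,\pi)$ forward edges enter $v$ from vertices other than $c$. The last candidate is selected. The mechanism is impartial, because the outgoing edge of a vertex has no effect until that vertex has been passed over or replaced.

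\begin{theorem}[\citealp{CFK}, Theorem~3.1]
\label{thm:main}
On graphs in $\calG$ with maximum indegree $\Delta$, the permutation mechanism is $\alpha(\Delta)$-optimal, where
\[
\alpha(\Delta)=
\begin{cases}
1 & \text{if $\Delta=1$,}\\[.5ex]
\frac{3\Delta+2}{4\Delta+4} & \text{if $\Delta$ is even,}\\[.5ex]
\alpha(\Delta-1)=\frac{3\Delta-1}{4\Delta} & \text{if $\Delta\geq3$ is odd.}
\end{cases}
\]
\end{theorem}

All of these values are at least $2/3$, which gives a guarantee independent of $\Delta$.

\begin{corollary}
On every graph in $\calG$, the permutation mechanism is $2/3$-optimal.
\end{corollary}

The proof uses only one property of the mechanism.

\begin{lemma}[\citealp{BNV}]
\label{lem:left}
For every permutation, the selected vertex has maximum left indegree.
\end{lemma}
\begin{proof}
If $v$ replaces $c$, then $\ell(v,\pi)\geq\ell(c,\pi)$. If it does not, then $\ell(v,\pi)-1<\ell(c,\pi)$, since at most one edge is ignored, and so $\ell(v,\pi)\leq\ell(c,\pi)$. Hence the candidate always has maximum left indegree among the vertices scanned so far.
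\end{proof}

The analyses of \citet{FK} and \citet{BNV} fix the arrangement of $V\setminus\{v^*\}$ and insert $v^*$ at random. The distribution of the left indegree of $v^*$ then depends on how its in-neighbors are spaced. We let $v^*$ move only through the positions occupied by $S$, so that its left indegree takes each value exactly once.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $\Delta=1$, all indegrees equal $1$ and there is nothing to prove. Let $\Delta\geq2$, write $X(\pi)$ for the indegree of the vertex selected under $\pi$, and call $\Delta-X(\pi)$ the \emph{loss} of $\pi$.

Put two permutations in the same \emph{chain} if they agree on the position of every vertex outside $S$ and on the relative order $u_1,\dots,u_\Delta$ of the in-neighbors of $v^*$. A chain has $\Delta+1$ members $\pi^0,\dots,\pi^\Delta$, where $\pi^j$ fills the positions of $S$ in the order
\[
u_1,\dots,u_j,\ v^*,\ u_{j+1},\dots,u_\Delta .
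\]
Thus $\ell(v^*,\pi^j)=j$. From $\pi^{j-1}$ to $\pi^j$, vertex $v^*$ moves right, $u_j$ moves left, and nothing else moves. An edge can therefore become forward only if it enters $v^*$ or leaves $u_j$. But the only edge leaving $u_j$ also enters $v^*$, so
\begin{equation}
\label{eq:mono}
\ell(v,\pi^0)\geq\ell(v,\pi^1)\geq\dots\geq\ell(v,\pi^\Delta)\qquad\text{for all $v\neq v^*$.}
\end{equation}

Let $x=X(\pi^i)$ be the smallest value of $X$ in the chain. By Lemma~\ref{lem:left}, all left indegrees in $\pi^i$ are at most $x$. In particular $i=\ell(v^*,\pi^i)\leq x$. For $j>x$ and $v\neq v^*$ we thus have
\[
\ell(v,\pi^j)\leq\ell(v,\pi^i)\leq x<j=\ell(v^*,\pi^j),
\]
so $v^*$ is selected under $\pi^j$. Only $\pi^0,\dots,\pi^x$ can have a positive loss, and the total loss of the chain is at most
\begin{equation}
\label{eq:loss}
(x+1)(\Delta-x)\leq\left\lfloor(\Delta+1)^2/4\right\rfloor ,
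\end{equation}
because the two factors are integers with sum $\Delta+1$.

The chains partition the permutations into sets of size $\Delta+1$, so
\[
\frac{\EE[X]}{\Delta}\geq1-\frac{\lfloor(\Delta+1)^2/4\rfloor}{\Delta(\Delta+1)}.
\]
The right-hand side is $1-\frac{\Delta+2}{4\Delta+4}$ for even $\Delta$ and $1-\frac{\Delta+1}{4\Delta}$ for odd $\Delta$. In both cases it equals $\alpha(\Delta)$.
\end{proof}

Equality holds in \eqref{eq:loss} for $x=\lfloor\Delta/2\rfloor$. This explains why the extremal graphs of \citeauthor{CFK} have many vertices of that indegree. Appendix~\ref{app:tight} gives a short analysis of these graphs.

\begin{theorem}[\citealp{CFK}, Theorem~3.5]
\label{thm:tight}
For no $\Delta$ can the constant $\alpha(\Delta)$ in Theorem~\ref{thm:main} be increased.
\end{theorem}

\section{Improving on the Permutation Mechanism}
\label{sec:mix}

We now apply the chains to the design of a better mechanism.

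\begin{theorem}
\label{thm:mix}
Some impartial mechanism is $23/34$-optimal on $\calG$.
\end{theorem}

The guarantee of Theorem~\ref{thm:main} equals $2/3$ only for $\Delta\in\{2,3\}$. For $\Delta=3$, a second vertex of indegree at least $2$ makes a third of the chains lose less than the maximum. This gives the following lemma, proved in Appendix~\ref{app:three}. \citet[Lemma~4.3]{CFK} obtain $31/45$ for these graphs by a case analysis.

\begin{lemma}
\label{lem:three}
If $\Delta=3$ and some vertex $w\neq v^*$ has indegree at least $2$, then the permutation mechanism is $25/36$-optimal on $G$.
\end{lemma}

For the remaining graphs we use \emph{plurality with a nominated default}, or $\ND$, which works as follows.
\begin{enumerate}
\item Draw $z\in V$ uniformly at random and declare it ineligible. Let $c$, the \emph{default}, be the vertex nominated by $z$, and let $H=G_{-c}$.
\item Give $c$ the highest priority, and order the other eligible vertices uniformly at random. The \emph{leader} of a graph $K$ on $V$ is the eligible vertex of largest indegree in $K$, with ties broken by priority. A vertex $v$ is a \emph{finalist} of $K$ if it is the leader of $K_{-v}$.
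\item Call $v\notin\{z,c\}$ \emph{secure} if it is the only finalist of every graph obtained from $H_{-v}$ by adding an edge from $v$ to another vertex.
\item If there is a secure vertex, select it. Otherwise give probability $1/2$ to each finalist of $H$, and any remaining probability to $c$.
\end{enumerate}
Unlike a uniformly random default, $c$ never has indegree $0$. Its top priority moreover ensures that the selected vertex has indegree at least $\delta^-(c)$. These two facts keep the proof of the next lemma, in Appendix~\ref{app:nd}, short.

\begin{lemma}
\label{lem:nd}
$\ND$ is a well-defined impartial mechanism. On $G\in\calG_n$ it is
\begin{enumerate}
\item[(i)] $\bigl(\frac34-\frac1{4n}\bigr)$-optimal if $\Delta=2$;
\item[(ii)] $\bigl(\frac12+\frac1{2\Delta}\bigr)$-optimal if $\Delta\geq3$;
\item[(iii)] $\frac34$-optimal if $\Delta=3$ and all vertices other than $v^*$ have indegree at most $1$.
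\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:mix}]
For $n\leq5$, select the nominee of a uniformly random vertex. Each $v$ is selected with probability $\delta^-(v)/n$, so this is impartial. The expected indegree is $\sum_v\delta^-(v)^2/n\geq(\Delta^2+n-\Delta)/n$. The ratio is thus at least $1/\Delta+(\Delta-1)/5$, which is at least $7/10$ for each $\Delta\in\{1,2,3,4\}$.

For $n\geq6$, run the permutation mechanism with probability $13/17$ and $\ND$ with probability $4/17$. A fixed mixture of impartial mechanisms is impartial. The case $\Delta=1$ is trivial, and in the other cases Theorem~\ref{thm:main} and Lemmas~\ref{lem:three} and~\ref{lem:nd} give the following guarantees.
\begin{center}
\begin{tabular}{lccc}
\toprule
Graphs & Permutation & $\ND$ & Mixture\\
\midrule
$\Delta=2$ & $2/3$ & $17/24$ & $23/34$\\
$\Delta=3$, other indegrees $\leq1$ & $2/3$ & $3/4$ & $35/51$\\
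$\Delta=3$, remaining graphs & $25/36$ & $2/3$ & $421/612$\\
$\Delta=4$ & $7/10$ & $5/8$ & $58/85$\\
$\Delta\geq5$ & $\frac34-\frac1{4\Delta}$ & $\frac12+\frac1{2\Delta}$ & $\frac{47}{68}-\frac5{68\Delta}$\\
\bottomrule
\end{tabular}
\end{center}
Every entry in the last column is at least $23/34$.
\end{proof}

\appendix

\section{Proof of Theorem~\ref{thm:tight}}
\label{app:tight}

The case $\Delta=1$ is trivial, so let $\Delta\geq2$ and $k=\lfloor\Delta/2\rfloor$. Take a star with center $v^*$ and $\Delta$ leaves, and $m$ further stars with $k$ leaves each, all disjoint. Every leaf nominates its center, and every center nominates one of its leaves. All vertices other than $v^*$ have indegree at most $k$.

Generate $\pi$ by sorting independent uniform arrival times in $[0,1]$. Call a center other than $v^*$ \emph{late} if it arrives after $v^*$ and after all its own leaves. Given that $v^*$ arrives at time $t<1$, these centers are late independently, each with probability $p(t)=\int_t^1s^k\,ds>0$. So none is late with probability $\eta_m=\int_0^1(1-p(t))^m\,dt$, which tends to $0$ by dominated convergence.

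If $\ell(v^*,\pi)\leq k$ and some center is late, then $v^*$ is not selected: were it the candidate when that center is scanned, it would be replaced. As $\ell(v^*,\pi)$ is uniform on $\{0,\dots,\Delta\}$, the expected loss is at least
\[
(\Delta-k)\left(\frac{k+1}{\Delta+1}-\eta_m\right).
\]
As $m\to\infty$, this tends to $\lfloor(\Delta+1)^2/4\rfloor/(\Delta+1)=(1-\alpha(\Delta))\Delta$. \qed

\section{Proof of Lemma~\ref{lem:three}}
\label{app:three}

By the argument leading to \eqref{eq:loss}, a chain has total loss at most $4$, and the loss equals $4$ only if $x=1$ and $X(\pi^0)=X(\pi^1)=1$. In that case $\ell(w,\pi^0)\leq1$ by Lemma~\ref{lem:left}, and by \eqref{eq:mono} the left indegree of $w$ is at most $1$ throughout the chain. The fraction of all permutations with $\ell(w,\pi)\leq1$ is $2/(\delta^-(w)+1)\leq2/3$. So at most two thirds of the chains lose $4$, and the others lose at most $3$. Hence
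\[
\EE[X]\geq3-\frac14\left(\frac23\cdot4+\frac13\cdot3\right)=\frac{25}{12},
\]
which is $25/36$ of the maximum indegree. \qed

\section{Proof of Lemma~\ref{lem:nd}}
\label{app:nd}

\paragraph{The mechanism is well defined.}
The leader $a$ of $H$ is a finalist, since deleting its edge can only lower the indegree of another vertex. Any other finalist must overtake $a$ when its own edge is deleted. That edge therefore enters $a$, and its deletion affects no other vertex. So such a finalist is second among the eligible vertices of $H$, ranked by indegree and then priority. There are thus one or two finalists. A secure vertex is in particular the only finalist of $H$, so only $a$ can be secure.

\paragraph{Impartiality.}
Fix $z$ and a vertex $v$. If $v=z$, then $v$ is never selected. Otherwise $c$ and the priority order do not depend on the edge of $v$, and we fix them too. If $v=c$, its edge is deleted and plays no role. Any other $v$ receives probability $1$ if it is secure, $1/2$ if it is a finalist of $H$ but not secure, and $0$ otherwise. Both properties depend only on $H_{-v}$.

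\paragraph{Performance.}
Let $b$ be the second finalist if there is one, $b=a$ if $a$ is secure, and $b=c$ otherwise. The mechanism puts probability $1/2$ on each of $a$ and $b$. Its ratio is therefore $\EE[Y]/(2\Delta)$, where $Y=\delta^-(a)+\delta^-(b)$ and $\delta^-$ always refers to $G$.

A finalist $v\neq c$ has lower priority than $c$, so its indegree in $H_{-v}$ is strictly larger than that of $c$, which is at least $\delta^-(c)-1$. Consequently
\[
\delta^-(a),\ \delta^-(b)\ \geq\ \delta^-(c)\ \geq\ 1 .
\]
If $z\neq v^*$, then $\delta^-(a)$ is also at least the indegree of $v^*$ in $H$. This is $\Delta-1$ if $c\in N^-(v^*)$ and $\Delta$ otherwise. The $n$ choices of $z$ now fall into four classes.
\begin{enumerate}
\item[(A)] For the $\Delta$ choices $z\in N^-(v^*)$, we have $c=v^*$ and $Y=2\Delta$.
\item[(B)] For $z=v^*$, we have $Y\geq2$.
\item[(C)] For $z\neq v^*$ with $c\in N^-(v^*)$ and $\delta^-(c)=1$, we have $Y\geq\Delta$. There are at most $\Delta$ such choices, since here $c$ determines $z$.
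\item[(D)] For all other $z$, either $c\notin N^-(v^*)$ or $\delta^-(c)\geq2$, and in both cases $Y\geq\Delta+1$.
\end{enumerate}
Comparing each class with $\Delta+1$ gives
\[
\EE[Y]\geq\Delta+1+\frac{\Delta(\Delta-1)-(\Delta-1)-\Delta}{n}
=\Delta+1+\frac{\Delta^2-3\Delta+1}{n}.
\]
The last numerator is $-1$ for $\Delta=2$ and positive for $\Delta\geq3$. This proves (i) and (ii).

Now assume the hypothesis of (iii). In class (C), $v^*$ has indegree $2$ in $H$ and is still the leader, so $Y\geq4$. In class (D) we have $c\neq v^*$ and hence $\delta^-(c)=1$, so neither $z$ nor $c$ lies in $S$. Thus $v^*$ has indegree $3$ in $H$, and with probability $1/4$ it has the highest priority in $S$. In that event it is secure. Indeed, wherever $v^*$ directs its edge, all other indegrees are at most $2$, so $v^*$ is the leader. A second finalist would have to be an in-neighbor of $v^*$, but after the deletion of that vertex's edge, $v^*$ still has indegree $2$ and the higher priority. So $\EE[Y\mid z]\geq\frac14\cdot6+\frac34\cdot4=\frac92$ in class (D). Comparing each class with $9/2$ gives
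\[
\EE[Y]\geq\frac92+\frac1n\left(3\cdot\frac32-\frac52-3\cdot\frac12\right)>\frac92 ,
\]
which proves (iii). \qed

\end{document}
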